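\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{exam}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{alemma}{Lemma}
\renewcommand{\thealemma}{A.\arabic{alemma}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\mindet}{\mathrm{det}_{\min}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Her}{Her}
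\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Optimal Minimum Determinants for Fast-Decodable Quaternionic Space-Time Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lattices in the ring $M_k(\HH)$ of quaternionic matrices give space-time codes for $2k$ transmit antennas that can combine a non-vanishing determinant with fast decoding. Vehkalahti, Hollanti and Oggier used them to lower the decoding exponent of multiple-input double-output (MIDO) codes by 37.5\%, at the price of a small minimum determinant. They also found the best normalized minimum determinant of an order in $M_k(\HH)$, and conjectured that for $k=2$ no lattice exceeds this value, $0.068\ldots$.

In this paper the conjecture is disproved and the problem is solved for every $k$. The largest normalized minimum determinant of an arbitrary full lattice in $M_k(\HH)$ is $3\sqrt2\cdot6^{-k}$ for odd $k$ and $2\sqrt2\cdot6^{-k}$ for even $k$. For every even $k$ the optimum beats all orders by the factor $2/\sqrt3$, and for $k=2$ it equals $0.0785\ldots$. It is attained by a union of $2^k$ cosets of a lattice having the full reduction in decoding exponent.
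\end{abstract}

\section{Introduction}

A space-time lattice code should have a large minimum determinant relative to its density, and it should be cheap to decode. The Alamouti code \cite{Alam} owes its simple decoder to the Hamiltonian quaternions $\HH$. For $n=2k$ transmit antennas it is therefore natural to look for codes in $M_k(\HH)\subset M_n(\C)$, the space of matrices made of Alamouti blocks.

Vehkalahti, Hollanti and Oggier \cite{VHO} carried out this program. For every even $n$ they built lattices of rank $n^2$ in $M_k(\HH)$ that have the non-vanishing determinant (NVD) property and decoding complexity of order $|S|^{n^2-3n/2}$, where $S$ is the real alphabet. For two receive antennas, after puncturing if $n>4$, the exponent drops by 37.5\%. To reach this reduction they pass to a non-integral basis, which makes the minimum determinant small. Separately, they determined the best normalized minimum determinant of an \emph{order} embedded in $M_k(\HH)$. For the $4\times2$ channel it is $6^{-3/2}=0.068\ldots$, and they conjectured that no lattice in $M_2(\HH)$ does better \cite[Sec.~VI-B]{VHO}.

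We determine the optimum over all full lattices, for every $k$, and reach it with the same decoding exponent. The conjecture fails for a simple reason. Determinants of quaternionic matrices are never negative. Hence a congruence condition modulo $3$ that forbids the value $1$ doubles the minimum determinant, and for even $k$ such a condition costs only a factor $\sqrt3$ in the normalization. Most of the paper is devoted to showing that nothing better is possible.

\subsection{Related work}

Fast decodability was formalized in \cite{BHV}. Fast-decodable MIDO codes with NVD that followed \cite{VHO} include those of \cite{LO,MO,SR}. The $4\times2$ code of Srinath and Rajan \cite{SR} has cubic shaping, and its normalized minimum determinant in our sense is $1/20$. Limits on fast decodability are proved in \cite{BMS}.

The closest earlier bound is that of \cite{VHO}. Like the bounds of \cite{VHLR,LSV}, it comes from minimizing discriminants and concerns orders. Arbitrary quaternionic lattices are considered in \cite{VL} with respect to the diversity-multiplexing tradeoff, which does not see the size of the minimum determinant.

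Several of our tools are borrowed. Deducing rationality from Ratner's theorem is the standard argument for problems of Oppenheim type. For determinants on lattices in $M_n(\R)$, see Kim and Oh \cite{KO}. Our volume estimates adapt the leading-entry argument of Meshulam \cite{Mes}, and the Gauss sums in the Appendix are the non-abelian congruence Gauss sums studied in \cite{BF}. Decoding a lattice coset by coset is classical \cite{CS}.

\subsection{Organization and contributions}

Section \ref{sec:codes} gives the definitions and the main theorem. Section \ref{sec:rigid} attaches an algebra to every full NVD lattice and reduces the study of its determinants to local questions. The upper bound is proved in Section \ref{sec:bound}, and the codes are built in Section \ref{sec:constr}. The $p$-adic computations are in the Appendix. The contributions are the following.
\begin{itemize}
\item The maximum of the normalized minimum determinant over all full lattices in $M_k(\HH)$ is found for every $k$. No algebraic structure is assumed.
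\item The conjecture of \cite{VHO} is disproved. Orders attain the optimum exactly when $k$ is odd.
\item An optimal lattice is given that can be decoded, using $2^k$ cosets, with exponent $n^2-3n/2$.
\item Without cosets, the same exponent is obtained with at least $3/4$ of the optimum for even $k$ and at least $1/\sqrt2$ of it for odd $k$.
\end{itemize}

\subsection{Notations}

Throughout, $n=2k$. We write $X^\dagger$ for the conjugate transpose, and $N$ and $\Trd$ for the reduced norm and trace. When a prime $p$ is fixed, $v$ is the $p$-adic valuation, $|x|_p=p^{-v(x)}$, and $L_p=L\otimes\Z_p$. Standard facts on Hasse invariants and maximal orders are taken from \cite{Rei}.

\section{Space-time lattice codes in $M_k(\HH)$}\label{sec:codes}

\subsection{Normalized minimum determinant}

We view $M_k(\HH)$ as the set of complex $(n\times n)$ matrices built from blocks
$\left(\begin{smallmatrix}x&-y^*\\ y&x^*\end{smallmatrix}\right)$. This is a real space of dimension $n^2$, on which the trace is real and the determinant is real and non-negative. A lattice $L\subset M_k(\HH)$ is \emph{full} if it has rank $n^2$. Let $m(L)$ be its covolume for the inner product $\Tr(XY^\dagger)$. As $X\mapsto X^\dagger$ is an isometry, any basis $B_1,\ldots,B_{n^2}$ satisfies
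\begin{equation}\label{eq:disc}
m(L)^2=|\disc L|,\qquad \disc L=\det\big(\Tr(B_iB_j)\big)_{i,j}.
\end{equation}
Following \cite{VHO}, we put
\[
\mindet(L)=\inf_{0\ne X\in L}\det X,\qquad \delta(L)=\frac{\mindet(L)}{m(L)^{1/n}}.
\]
The NVD property means that $\delta(L)>0$. Left multiplication by an invertible $g\in M_k(\HH)$ multiplies volumes by $(\det g)^n$, so $\delta(gL)=\delta(L)$.

\subsection{Fast decoding}

A receiver that knows the channel $H$ and observes $Y$ minimizes $\|Y-HX\|_F^2$ over the codewords $X=\sum g_iB_i$, $g_i\in S$.

\begin{definition}
A lattice basis $B_1,\ldots,B_\kappa$ is a \emph{four-group basis} if $4k$ of its members can be divided into four groups of size $k$ such that $B_iB_j^\dagger+B_jB_i^\dagger=0$ whenever $B_i$ and $B_j$ lie in different groups.
\end{definition}

For such $i,j$ we have $\Re\Tr(HB_i(HB_j)^\dagger)=0$ for all $H$. Once the other $\kappa-4k$ symbols are fixed, the four groups can therefore be decoded separately. Maximum-likelihood decoding then takes $4|S|^{\kappa-3n/2}$ metric evaluations. This is the structure behind the complexity results of \cite{VHO}. Deleting basis matrices outside the four groups preserves it, as well as the NVD property. For $n\ge4$ and $\kappa=4n$ one gets a MIDO code whose exponent is reduced by 37.5\%.

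A codebook consisting of $j$ translates of such a code is decoded one translate at a time. Both the number of codewords and the work are multiplied by $j$, so the exponent is unchanged.

\subsection{The main theorem}

Put
\[
\delta_k=\begin{cases}3\sqrt2\cdot6^{-k},& k\text{ odd},\\ 2\sqrt2\cdot6^{-k},& k\text{ even}.\end{cases}
\]

\begin{thm}\label{main}
Let $k\ge1$.
\begin{enumerate}
\item[(a)] Every full lattice $L\subset M_k(\HH)$ satisfies $\delta(L)\le\delta_k$.
\item[(b)] There is a full lattice with $\delta(L)=\delta_k$ that has a sublattice of index $2^k$ with a four-group basis. It thus carries codes with $2^k|S|^{n^2}$ words that are decoded with $2^{k+2}|S|^{n^2-3n/2}$ metric evaluations.
\item[(c)] There is a full lattice that itself has a four-group basis and satisfies $\delta(L)\ge\frac34\delta_k$ for even $k$, and $\delta(L)\ge\delta_k/\sqrt2$ for odd $k$.
\end{enumerate}
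\end{thm}

For comparison, the best value for an order \cite{VHO} is $\sqrt6\cdot6^{-k}=\frac{\sqrt3}2\delta_k$ for even $k$, and $\delta_k$ for odd $k$.\footnote{For odd $k$, the exponent printed as $k(k-1)$ in the arXiv text of \cite{VHO} is to be read as $4k(k-1)$, in agreement with the general discriminant formula in its appendix.}

For $k=1$ we have $\|X\|_F^2=2\det X$, and (a) is the theorem of Korkine and Zolotareff that the Hermite constant in dimension four is $\sqrt2$ (see \cite{CS}). In Sections \ref{sec:rigid} and \ref{sec:bound} and in the Appendix we assume $k\ge2$.

\section{From NVD lattices to division algebras}\label{sec:rigid}

Let $L\subset M_k(\HH)$ be a full NVD lattice. After multiplying $L$ by the inverse of one of its non-zero elements, we may assume that $I\in L$. Put $V=\Q L$.

\subsection{The algebra of a lattice}

\begin{lemma}\label{rational}
The determinant is a form with rational coefficients on $V$.
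\end{lemma}

\begin{IEEEproof}
Let $G\cong SL_{n^2}(\R)$ be the special linear group of the real space $M_k(\HH)$. Let $G_0\subset G$ consist of the maps $X\mapsto gXh$ with $g,h\in M_k(\HH)$ of determinant one. Since $k\ge2$, the group $G_0$ is connected, semisimple without compact factors, and generated by unipotent one-parameter subgroups. By Ratner's theorem \cite{Rat}, the closure of $G_0L$ in the space of lattices is an orbit $G_1L$, where $G_1\supset G_0$ is a closed connected subgroup in which the stabilizer $\Gamma$ of $L$ is a lattice.

The complexification of $\mathrm{Lie}(G)/\mathrm{Lie}(G_0)$ is the irreducible module $\mathfrak{sl}_n\otimes\mathfrak{sl}_n$ of $\mathfrak{sl}_n\oplus\mathfrak{sl}_n$. Hence $G_1$ is $G_0$ or $G$. All lattices in $G_0L$ have the same positive minimum determinant, so their non-zero vectors stay away from $0$. This excludes $G_1=G$.

By the Borel density theorem \cite[Ch.~V]{Rag}, $\Gamma$ and $G_0$ have the same invariant polynomials. Since $G_0$ is transitive on $\{\det=1\}$, the $\Gamma$-invariant forms of degree $n$ are the multiples of $\det$. As $\Gamma$ acts on $L$ by integer matrices, this line is spanned by a rational form. The claim follows from $\det I=1$.
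\end{IEEEproof}

Expanding $\log\det(I+tX)$ shows that $\Tr X^2$ and $\Tr X^3$ are rational on $V$. By polarization, so are $\Tr(XY)$ and $\Tr(X^2Y)$. The trace form is non-degenerate, so $X^2\in V$ for all $X\in V$. Thus $V$ is a Jordan algebra over $\Q$ whose complexification is $M_n(\C)$.

Such algebras are classified \cite[Chs.~V, VI]{Jac}, \cite[\S37]{KMRT}. Over a field of characteristic zero, a form of the Jordan algebra $M_n$, $n\ge3$, is the set of fixed points of an involution $\tau$ of the second kind on an algebra $\B$ of degree $n$ that is central simple over a quadratic \'etale algebra $F$. The pair $(\B,\tau)$ is unique up to isomorphism, and the determinant and trace correspond to $N$ and $\Trd$. We may therefore write
\[
V=\{x\in\B\mid\tau(x)=x\},\qquad \det=N,\qquad F=\Q[x]/(x^2-d)
\]
with $d$ squarefree. Uniqueness over $\R$ gives $\B\otimes\R\cong M_k(\HH)\times M_k(\HH)^{\rm op}$, and so $d\ge1$.

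If $d=1$, then $\B=\D\times\D^{\rm op}$ and $V=\D$. Here $\D$ is a division algebra, because $N$ has no non-trivial zero on $V$. If $d>1$, then $\B$ is a division algebra. Otherwise $\tau$ would be adjoint to a Hermitian form of rank at least two, and diagonalizing it would give an idempotent other than $0$ and $1$ in $V$.

If the prime $p$ splits in $F$, as all primes do for $d=1$, then $V\otimes\Q_p\cong M_{r_p}(\Delta)$ for a central division $\Q_p$-algebra $\Delta$ of degree $m_p=n/r_p$. If $p$ does not split, then $\B\otimes\Q_p$ is a matrix algebra, since it is a central simple algebra over a local field with an involution of the second kind \cite[Ch.~10, \S2]{Sch}. We then put $m_p=1$ and $r_p=n$. Let $n'=n$ for even $k$ and $n'=k$ for odd $k$.

\begin{lemma}\label{indices}
Every prime power that exactly divides $n'$ divides some $m_p$. If $d=1$, it divides $m_p$ for at least two primes $p$, and moreover some $m_p$ is even.
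\end{lemma}

\begin{IEEEproof}
The index $n$ is the least common multiple of the local indices. These equal $2$ at the real places, while the prime powers in question are at least $3$. The claims for $d=1$ hold because the Hasse invariants of $\D$ sum to zero.
\end{IEEEproof}

\subsection{A local-global principle for determinants}

\begin{proposition}\label{localglobal}
If a positive rational number $t$ lies in $N(L_p)$ for every prime $p$, then $t\in N(L)$.
\end{proposition}

\begin{IEEEproof}
Let $\mathbf G$ be the group of elements of reduced norm one in $\B$, viewed as a simply connected semisimple group over $\Q$. Under $g\cdot x=gx\tau(g)$, the variety $Z=\{x\in V\mid N(x)=t\}$ is a homogeneous space of $\mathbf G$ with geometric stabilizer $SL_n$. It has points over every $\Q_p$, and over $\R$ because $t>0$. We use three known theorems.

First, homogeneous spaces of simply connected semisimple groups with connected semisimple geometric stabilizer satisfy the Hasse principle \cite[\S7]{Bor}. So there is an $x_0\in Z(\Q)$. Second, simply connected semisimple groups over $\Q_p$ have trivial $H^1$ \cite[Thm.~6.4]{PR}. Applied to the stabilizer of $x_0$, this shows that $\mathbf G(\Q_p)$ is transitive on $Z(\Q_p)$. Since $x_0\in L_p$ for almost all $p$, the finite adelic points $(g_p)$ with $g_p\cdot x_0\in L_p$ for all $p$ form a non-empty open set. Third, $\mathbf G(\R)$ has no compact factor, so by strong approximation \cite[Thm.~7.12]{PR} this set contains some $g\in\mathbf G(\Q)$. Then $g\cdot x_0\in L$.
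\end{IEEEproof}

\section{The bound for arbitrary lattices in $M_k(\HH)$}\label{sec:bound}

\subsection{Local values and a global inequality}

Put $\theta_p=|d|_p^{-(n-1)/4}$ if $m_p=1$, and $\theta_p=p^{(n-r_p)/2}$ if $m_p>1$. In the Appendix the number $\theta_p^n|\disc L|_p^{1/2}$ is identified with a normalized volume of $L_p$, which is an integral power of $p$. Define integers $e_p,c_p$ by
\begin{equation}\label{eq:ec}
\theta_p^n\,|\disc L|_p^{1/2}=p^{-ne_p-c_p},\qquad 0\le c_p<n.
\end{equation}
The next proposition says that a local lattice of large volume takes all values in a large set of residue classes. It is proved in the Appendix.

\begin{proposition}\label{local}
For every $p$ there are $a_p\in\Q_p$ and a non-empty $U_p\subset\F_p$ such that
\[
N(L_p)\supset\{a_p+p^{e_p}u\mid u\in\Z_p,\ u\bmod p\in U_p\}
\]
and the following hold.
\begin{enumerate}
\item[(i)] $U_p=\F_p$ in each of these cases: $m_p=1$ and $p\nmid d$; \ $r_p=2$; \ $r_p=1$ and $p=2$; \ $r_p=1$ and $c_p<k$; \ $p\mid d$ and $c_p<k$.
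\item[(ii)] If $p$ is odd and $p\mid d$, then $U_p$ contains all non-zero squares or all non-squares. If also $c_p=k$, then $0\in U_p$.
\item[(iii)] If $p$ is odd and $r_p=1$, then $|U_p|\ge1+(p-1)/\gcd(n,p-1)$. If also $(n,p,c_p)=(4,5,2)$, then $|U_p|\ge3$.
\end{enumerate}
\end{proposition}

Let $P$ be the finite set of primes with $U_p\ne\F_p$. For a finite set $\Sigma$ of primes, let $g(\Sigma)$ be the least $g$ with the following property: whatever invertible affine images $U_p'$ of the sets $U_p$ are chosen, any $g$ consecutive integers include one that lies in $U_p'$ modulo $p$ for all $p\in\Sigma$. Thus $g(\emptyset)=1$, and $g_p:=g(\{p\})\le p+1-|U_p|$. Put
\[
w_p=\theta_p\,p^{c_p/n}\quad(p\notin P),\qquad w_p=\theta_p\,p^{c_p/n-1}\quad(p\in P).
\]

\begin{lemma}\label{master}
For every $\Sigma\subset P$,
\[
\delta(L)^{-1}\ \ge\ \frac{\prod_{p\in\Sigma}p}{g(\Sigma)}\ \prod_pw_p .
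\]
\end{lemma}

\begin{IEEEproof}
For almost all $p$ we have $e_p=c_p=0$ and $N(L_p)\subset\Z_p$, hence $a_p\in\Z_p$. Let $t=\prod p^{e_p}$. By the Chinese remainder theorem there is a rational $a\in(-t,0]$ lying in $a_p+p^{e_p}\Z_p$ for all $p$. For an integer $j$, the number $a+tj$ lies in every $N(L_p)$ as soon as $j$ lies, for each $p\in P$, in a certain affine image of $U_p$.

The conditions at $P\setminus\Sigma$ hold along an arithmetic progression with difference $M=\prod_{p\in P\setminus\Sigma}p$. One of its first $g(\Sigma)$ positive terms also satisfies the conditions at $\Sigma$. By Proposition \ref{localglobal}, $\mindet(L)\le tMg(\Sigma)$. On the other hand, \eqref{eq:disc}, \eqref{eq:ec} and the product formula give $m(L)^{1/n}=t\prod_p\theta_pp^{c_p/n}$.
\end{IEEEproof}

By Proposition \ref{local}(i) we have $w_p\ge b_p\ge1$, where
\[
b_p=\begin{cases}
1,& m_p=1,\ p\nmid d,\\
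p^{(n-3)/4},& p\mid d,\\
2^{k-1/2},& r_p=1,\ p=2,\\
p^{k-1},& r_p=1\text{ and $p$ odd, or }r_p=2,\\
p^{k-1-r_p/2},& m_p>1,\ r_p\ge3.
\end{cases}
\]
Note that $b_p\ge\sqrt p$ if $m_p>1$, and $b_p\ge p^{2k/3-1}$ if $m_p\ge3$. Define the \emph{surplus} $\sigma\ge1$ by
\[
\delta(L)^{-1}=\sigma\prod_pb_p .
\]
Let $p$ be odd, with $p\mid d$ or $r_p=1$. If $p\notin P$, then $w_p\ge\sqrt p\,b_p$. If $p\in P$, then $w_p=p^{c_p/n-1/2}b_p$, and we may take $\Sigma=\{p\}$. In both cases
\begin{equation}\label{eq:surplus}
\sigma\ge\min\{\sqrt p,\ p/g_p\}.
\end{equation}
In particular, $r_3=1$ implies $|U_3|\ge2$ and $\sigma\ge3/2$.

We must show that $\sigma\prod b_p$ is at least $\delta_k^{-1}$, which is $\sqrt2\cdot6^{k-1}$ for odd $k$ and $\frac32\sqrt2\cdot6^{k-1}$ for even $k$. Call $p$ \emph{heavy} if $n'\mid m_p$. A heavy prime has $r_p\le2$, and $r_p=1$ if $k$ is even.

\subsection{Algebras with center $\Q$}

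Let $d=1$. There are three cases.

Suppose that $2$ and $3$ are heavy. For even $k$ we have $b_2b_3=\sqrt2\cdot6^{k-1}$ and $\sigma\ge3/2$, as required. For odd $k$ we have $b_2b_3\ge6^{k-1}$, and by Lemma \ref{indices} some $m_p$ is even. This prime supplies the missing factor $\sqrt2$. If $p=2$, then $b_2=2^{k-1/2}$. If $p=3$, then $r_3=1$ and $\sigma\ge3/2$. If $p\ge5$, then $b_p\ge\sqrt5$.

Suppose that there are two heavy primes, one of which is at least $5$. Then $\prod b_p$ is at least $10^{k-1}$ for odd $k$, and at least $\sqrt2\cdot10^{k-1}$ for even $k$. Both exceed $\delta_k^{-1}$.

Suppose finally that at most one prime is heavy. By Lemma \ref{indices}, $n'$ is not a prime power, so $k\ge6$. Also, at least three primes have $m_p\ge3$, for if there were only two, both would be heavy. Hence $\prod b_p\ge30^{2k/3-1}>6^k/(2\sqrt2)\ge\delta_k^{-1}$.

\subsection{Algebras with a real quadratic center}

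Let $d>1$. Let $\ell$ be a heavy prime if there is one, which is always the case for $k=2$. If there is none, then $k\ge6$ and at least two primes have $m_p\ge3$. We then let $\ell$ be the smallest of them, and two such primes contribute at least $\ell^{4k/3-2}\ge\ell^k$ to $\prod b_p$. In either case $\ell$ splits in $F$, and $\prod_{m_p>1}b_p$ is at least $\ell^{k-1}$. It is at least $2^{k-1/2}$ if $\ell=2$ and $k$ is even. The primes dividing $d$ contribute $d^{(n-3)/4}$. Therefore
\[
\frac{\delta_k}{\delta(L)}\ge\sigma\rho_k,\qquad
\rho_k=\eta\,d^{-1/4}\Big(\frac{\ell\sqrt d}6\Big)^{k-1},\qquad
\eta=\begin{cases}1/\sqrt2,&k\text{ odd},\\ \sqrt2/3,&k\text{ even},\ \ell\text{ odd},\\ 2/3,&k\text{ even},\ \ell=2.\end{cases}
\]
We show that $\sigma\rho_k>1$. As $\ell$ splits, $d$ is at least $17$, $7$, $6$ for $\ell=2,3,5$ respectively. So $z=\ell\sqrt d\ge3\sqrt7$ for every $\ell$. It follows that $\rho_k\ge\rho_2\ge\frac29d^{1/4}$, and that
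\begin{equation}\label{eq:growth}
\rho_k/\rho_2\ge\min\{z/4,\ z^2/36\}\qquad(k\ge3,\ \ell\text{ odd}).
\end{equation}

Suppose first that a prime $p\ge11$ divides $d$. Proposition \ref{local}(ii) gives $g_p\le(p+3)/2$. Listing the squares modulo $p$ gives the better bounds $g_{11}\le4$, $g_{13}\le5$, and $g_p\le6$ for $17\le p\le31$. In every case $\frac29p^{1/4}\min\{\sqrt p,p/g_p\}>1$, and \eqref{eq:surplus} finishes the proof.

We may thus assume $d\mid210$. If $\ell\ge11$, then $\rho_2\ge11\cdot2^{1/4}/(9\sqrt2)>1$. Table \ref{tab:pairs} lists the remaining pairs in which $\ell$ splits.

\begin{table}[ht]
\caption{The remaining pairs $(d,\ell)$, with $1/\rho_2$ rounded up.}\label{tab:pairs}
\centering
\begin{tabular}{|c|c|ccc|ccc|ccc|}
\hline
$\ell$&2&3&3&3&5&5&5&7&7&7\\
$d$&105&7&10&70&6&14&21&2&15&30\\
\hline
$1/\rho_2$&1.41&2.61&2.39&1.47&1.63&1.32&1.19&1.53&0.93&0.78\\
\hline
\end{tabular}
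\end{table}

If $7\mid d$, then $g_7\le4$ and $\sigma\ge7/4$. If $5\mid d$, then $g_5\le4$ and $\sigma\ge5/4$. This leaves $(d,\ell)=(2,7)$, $(6,5)$, $(10,3)$ and $(7,3)$. For $k\ge3$, the right side of \eqref{eq:growth} exceeds $2$ for the first three pairs and equals $7/4$ for the last. This suffices, since $2\cdot\frac54>2.39$ and $(\frac74)^2>2.61$.

Now let $k=2$. Then $r_\ell=1$, and $c_p\in\{2,3\}$ for each $p\in P$ dividing $d\ell$. We use Proposition \ref{local} and Lemma \ref{master}.

\begin{itemize}
\item $(d,\ell)=(2,7)$. Here $|U_7|\ge4$, so $\sigma\ge7/4$.

\item $(d,\ell)=(6,5)$. If $5\notin P$, then $\sigma\ge\sqrt5$. Otherwise $\sigma\ge5/3$ for $c_5=2$, and $\sigma\ge5^{1/4}\cdot\frac54>5/3$ for $c_5=3$.

\item $(d,\ell)=(10,3)$. If $5\notin P$, then $\sigma\ge\frac32\sqrt5$. If $5\in P$ and $3\notin P$, the count just made gives $\sigma\ge\frac53\sqrt3$. Let $3,5\in P$. Up to translation, the admissible classes modulo $15$ include $\{1,4,6,9\}$ or $\{3,7,12,13\}$, together with $0$ and $10$ if $c_5=2$. Hence $g(\{3,5\})\le5$ and $\sigma\ge3$ for $c_5=2$, while $g(\{3,5\})\le7$ and $\sigma\ge5^{1/4}\cdot\frac{15}7$ for $c_5=3$.

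\item $(d,\ell)=(7,3)$. If $7\notin P$, then $\sigma\ge\sqrt7>2.64$. If $7\in P$ and $3\notin P$, then $\sigma\ge\frac74\sqrt3$. If $3,7\in P$, then up to translation and sign the admissible classes modulo $21$ include $\{1,4,9,15,16,18\}$. Hence $g(\{3,7\})\le6$ and $\sigma\ge7/2$.
\end{itemize}

In each case $\sigma$ exceeds the entry of Table \ref{tab:pairs}. This proves Theorem \ref{main}(a).

\section{Fast-decodable codes meeting the bound}\label{sec:constr}

We now prove parts (b) and (c) of Theorem \ref{main}, for all $k\ge1$.

\subsection{The optimal lattice}

Let $\D$ be the central division $\Q$-algebra of degree $n$ whose Hasse invariants are $1/n$ at $2$, $(k-1)/n$ at $3$, $1/2$ at infinity, and $0$ elsewhere. Then $\D\otimes\R\cong M_k(\HH)$. The local index at $3$ is $n$ for even $k$ and $k$ for odd $k$. Accordingly, a maximal order $\Lambda$ has $|\disc\Lambda|=6^{n(n-1)}$ or $2^{n(n-1)}3^{n(n-2)}$. Since $\mindet(\Lambda)=1$, we get $\delta(\Lambda)=\sqrt6\cdot6^{-k}$ for even $k$ and $\delta(\Lambda)=\delta_k$ for odd $k$. These are the optimal orders of \cite{VHO}. For odd $k$ we put $L=\Lambda$.

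For even $k$, let $\PP_3$ be the prime of $\Lambda$ above $3$. Write $\bar x$ for the image of $x$ in $\Lambda/\PP_3=\F_{3^n}$, and put
\begin{equation}\label{eq:L}
L=\{x\in\Lambda\mid \bar x^{3^k}=-\bar x\}.
\end{equation}
The condition defines the kernel of the trace from $\F_{3^n}$ to $\F_{3^k}$, so $[\Lambda:L]=3^k$. Modulo $3$, the reduced norm is the norm of the residue field. If $x\in L$ and $\bar x\ne0$, then, since $3^k\equiv1\pmod4$,
\[
N(x)\equiv\big(\bar x^{3^k-1}\big)^{(3^k+1)/2}=-1\pmod 3 .
\]
Thus the determinant of a non-zero element of $L$ is a positive integer congruent to $0$ or $2$ modulo $3$. It follows that
\[
\delta(L)\ge 2\cdot3^{-k/n}\,\delta(\Lambda)=\frac2{\sqrt3}\,\delta(\Lambda)=\delta_k .
\]
Equality holds by part (a). It remains to choose $\Lambda$ and the embedding so that decoding is fast.

\subsection{A quaternion subalgebra}

We need a totally real field $K=\Q(\pi)$ of degree $k$ in which $2$ is inert, $3$ is totally ramified, and $\pi$ is a totally positive integer of norm $3$. For $k=1$ take $\pi=3$. For $k\ge2$ let $\pi$ be a root of $f(x)=\sum_{i=0}^k(-1)^if_ix^{k-i}$, where $f_0=1$ and $f_k=3$. For $0<i<k$ choose a multiple $f_i$ of $3$ within distance $6$ of $T^{i(k-i)}$, with parities that make $f$ irreducible modulo $2$. Then $f$ is Eisenstein at $3$. For large $T$ the $i$th term dominates at $x=T^{k-2i}$. So $f$ changes sign $k$ times on the positive axis, as required.

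Put $b=\pi$ for even $k$ and $b=1$ for odd $k$. Let $\Qc$ be the quaternion algebra over $K$ with $i^2=-1$, $j^2=-b$ and $ij=-ji$. It is ramified at all real places. It is unramified at all odd primes, except at $(\pi)$ when $k$ is even. By reciprocity it is ramified at $(2)$. These are also the invariants of $\D\otimes K$, so $\D\otimes K\cong M_k(\Qc)$. The simple module of this algebra has dimension $n^2$ over $\Q$, hence dimension one over $\D$. Therefore $K$ embeds in $\D$, and its centralizer is isomorphic to $\Qc$.

Now $\Qc\otimes\R\cong\HH^k$ contains $k$ non-zero orthogonal idempotents. We can thus choose the isomorphism $\D\otimes\R\cong M_k(\HH)$ so that $\Qc\otimes\R$ is the algebra of diagonal quaternionic matrices. After conjugating each diagonal entry, the subspaces $K$, $Ki$, $Kj$, $Kij$ consist of real diagonal matrices multiplied by the four standard quaternion units. Matrices $X,Y$ from two different subspaces then satisfy $XY^\dagger+YX^\dagger=0$.

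The order $R=\OO_K\oplus\OO_Ki\oplus\OO_Kj\oplus\OO_Kij$ has reduced discriminant $(4b)$. A maximal order $\OO\supset R$ of $\Qc$ has reduced discriminant $(2b)$, so $[\OO:R]=2^k$. Choose $\Lambda\supset\OO$. Then $\Lambda\cap\Qc=\OO$, and we claim that
\[
L\cap\Qc=\OO j .
\]
For odd $k$ this holds because $j$ is a unit. For even $k$, the ideal $\OO j$ is the prime of $\OO$ above $3$. Its residue field $\F_9$ is fixed by $x\mapsto x^{3^k}$, so on $\OO$ the condition in \eqref{eq:L} means $\bar x=0$. This proves the claim.

The quotient $L/(L\cap\Qc)$ is torsion-free, so $L=\OO j\oplus C$ for some subgroup $C$. The sublattice
\[
L'=Rj\oplus C=\OO_Kb\oplus\OO_Kbi\oplus\OO_Kj\oplus\OO_Kij\oplus C
\]
has index $2^k$ and a four-group basis. This proves (b). Since $\delta(L')\ge2^{-k/n}\delta(L)=\delta_k/\sqrt2$, it also proves (c) for odd $k$.

\subsection{A better sublattice for even $k$}

For even $k$ we can remove the determinant $2$ while passing to a four-group basis. Let $\PP_2$ and $\mathfrak q$ be the primes above $2$ in $\Lambda$ and $\OO$. From $\mathfrak q^2=2\OO$ we get $\mathfrak q\subset\PP_2^k\subset\PP_2^2$. So in the $2n$-dimensional $\F_2$-space $\Lambda/\PP_2^2$, the image $\OO/\mathfrak q=\F_{2^n}$ of $\OO$ is a complement to $\PP_2/\PP_2^2$. The image of $R$ is $\F_{2^k}$, because $i^2,j^2\in\OO_K$. Comparing indices shows that $R$ is the full preimage of $\F_{2^k}$ in $\OO$. As $j$ is a unit at $2$, the full preimage in $\OO j$ is $Rj$.

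Let $W\subset\Lambda/\PP_2^2$ be the graph of an $\F_2$-linear map $\OO/\mathfrak q\to\PP_2/\PP_2^2$ with kernel $\F_{2^k}$, and put
\[
L''=\{x\in L\mid x\bmod\PP_2^2\in W\}.
\]
Then $L''\cap\Qc=Rj$, so $L''$ has a four-group basis. Since $[\Lambda:L]$ is odd, $[L:L'']=2^n$. The space $W$ meets $\PP_2/\PP_2^2$ only in $0$, so no determinant in $L''$ is congruent to $2$ modulo $4$. Hence $\mindet(L'')\ge3$ and $\delta(L'')\ge\frac32\cdot\frac12\,\delta_k$. The proof of Theorem \ref{main} is complete.

\begin{exam}
For the $4\times2$ channel we may take $f(x)=x^2-9x+3$, so that $K=\Q(\sqrt{69})$. The lattice $L$ has index $9$ in $\Lambda$, and
\[
\delta(\Lambda)=0.0680\ldots,\qquad\delta(L)=\frac{\sqrt2}{18}=0.0785\ldots,\qquad\delta(L'')\ge\frac{\sqrt2}{24}=0.0589\ldots.
\]
Thus $L$ disproves the conjecture of \cite{VHO}. Both $L$, with four cosets, and $L''$, with none, have decoding complexity of order $|S|^{10}$ instead of $|S|^{16}$. Both exceed the value $1/20$ of \cite{SR}.
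\end{exam}

\begin{remark}
The invariant $\delta$ measures the lattice and not the shape of the finite constellation. Our bases need not be orthogonal, so a box of coefficients can have a shaping loss that the code of \cite{SR} does not have. We make no claim about error rates at a given signal-to-noise ratio.
\end{remark}

\section{Conclusions}

We have found the largest normalized minimum determinant of a full lattice in $M_k(\HH)$ for every $k$. It is attained by a maximal order for odd $k$, and by a proper sublattice of one for even $k$. In both cases it is compatible with the decoding exponent of \cite{VHO}. Two questions are not settled here. If cosets are not allowed, Theorem \ref{main} locates the optimum for lattices with a four-group basis only within a factor $4/3$ for even $k$ and $\sqrt2$ for odd $k$. For $n>4$, the MIDO codes obtained by puncturing are not full lattices, and our upper bound does not apply to them.

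\section*{Appendix}

Here we prove Proposition \ref{local}. The prime $p$ is fixed and omitted from subscripts. In particular, $|x|$ is the $p$-adic absolute value when $x\in\Q_p$. Recall that $n\ge4$.

\subsection*{A. Quadratic polynomials}

Let $f=h+l+f(0)$ be a polynomial over $\Q_p$, viewed as a function on $\Z_p^s$, with quadratic part $h$ and linear part $l$. Put $\langle x,y\rangle=h(x+y)-h(x)-h(y)$, and let $\disc f$ be the determinant of this bilinear form. If $|\alpha|<|\beta|$, then $t\mapsto\alpha t^2+\beta t$ maps $\Z_p$ onto $\beta\Z_p$, by Hensel's lemma. Restricting $f$ to lines $x+ty$ gives the following test.

\begin{quote}
$(*)$ If $h(y)\in p\Z_p$, and $l(y)\notin p\Z_p$ or $\langle y,\Z_p^s\rangle\not\subset p\Z_p$, then the image of $f$ contains a coset of $\Z_p$.
\end{quote}

The test applies if $h$ is integral and defines a smooth quadric modulo $p$ in at least three variables, since such a quadric has a point by Chevalley's theorem.

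\begin{alemma}\label{quad}
Let $s\ge6$ and $\disc f\ne0$, and suppose that the image of $f$ contains no coset of $\Z_p$. Then $v(\disc f)\ge s-1$. If $p$ is odd and equality holds, the image contains $\{a+\alpha x^2\mid x\in\Z_p\}+p\Z_p$ for some $a\in\Q_p$ and some unit $\alpha$.
\end{alemma}

\begin{IEEEproof}
Let $p$ be odd and $v(\disc f)\le s-1$. Diagonalize $h=\sum\alpha_ix_i^2$, with basis vectors $\mathbf e_i$. If $v(\alpha_i)<0$, then $(*)$ applies to $y=p^{-v(\alpha_i)}\mathbf e_i$. So $h$ is integral, and $y=p\mathbf e_i$ shows that $l$ is integral too. By $(*)$, at most two of the $\alpha_i$ are units. The bound on the discriminant then forces at least one unit, and at least $s-3\ge3$ coefficients of valuation one. By $(*)$ for $f/p$, the variables with these coefficients alone produce a coset of $p\Z_p$. Two unit coefficients would in addition produce every residue modulo $p$, which is excluded. So there is exactly one. Hence $v(\disc f)=s-1$, and completing the square gives the last claim.

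Let $p=2$, and suppose that $v(\disc f)\le s-2$. The form $h$ is an orthogonal sum of unary blocks $\alpha x^2$ and binary blocks $\alpha xy$ or $\alpha(x^2+xy+y^2)$ \cite[Ch.~8]{Cas}. Give a variable the \emph{level} $v(2\alpha)$ if its block is unary and $v(\alpha)$ if it is binary. The levels sum to $v(\disc f)$. A unary block of level $-j\le-2$, or a binary block of level $-j\le-1$, is excluded by $(*)$ with $y=2^j\mathbf e$, for a basis vector $\mathbf e$ of the block.

The numbers $(\text{level}-1)$ sum to at most $-2$. So there is an orthogonal summand $M'$ of one of three kinds: a unary block of level $-1$, two unary blocks of level $0$, or a binary block of level $0$. Take $y=2\mathbf e_1$, $\mathbf e_1+\mathbf e_2$ or $\mathbf e_1$ in $M'$, respectively. Then $h(y)\in\Z_2$ and $\langle y,M'\rangle=\Z_2$. By $(*)$ for $y$ and $2y$, the number $h(y)$ is a unit and $l(y)\in\Z_2$. Consequently $f(x+y)-f(x)$ is a unit for some $x\in M'$.

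Let $M''$ be the sum of the other blocks. It has rank at least $4$, and its numbers $(\text{level}-1)$ sum to at most $0$. No $z\in M''$ has $h(z)$ a unit, since $(*)$ would apply to $y+z$. So $M''$ has no summand of the three kinds above and no unary block of level $1$. It therefore has no negative level and at most one variable of level $0$. Discard that variable if it exists. At least three variables remain, all of level $1$ except possibly one of level $2$. On them, $h/2$ is a sum of unimodular binary blocks and at most one term $\alpha x^2$ with $\alpha$ a unit. This is a smooth quadric modulo $2$, so the values of $f$ on $M''$ cover a coset of $2\Z_2$. Adding the two values found on $M'$ gives a coset of $\Z_2$, a contradiction.
\end{IEEEproof}

\subsection*{B. Primes with $m_p=1$}

Let $E=F\otimes\Q_p$, with conjugation $z\mapsto\bar z$, and let $\Her_m$ be the space of Hermitian $(m\times m)$ matrices over $E$. The split algebra $E=\Q_p\times\Q_p$ is allowed. Give $\Q_p$ the measure with $\vol\Z_p=1$, give $E=\{x+y\sqrt d\}$ the measure $|2|\,dx\,dy$, and give $\Her_m$ the product measure. Volumes of lattices are then integral powers of $p$. On a lattice $M\subset E$, the determinant of the form $\Tr(z\bar w)$ has absolute value $|d|\vol(M)^2$. Since $|d|\ge1/p$, this implies
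\begin{equation}\label{eq:E}
\max_{z,w\in M}|\Tr(z\bar w)|\ge\vol M.
\end{equation}

We may take $\B\otimes\Q_p=M_n(E)$ and $\tau(x)=J\bar x^TJ^{-1}$, with $J$ diagonal over $\Q_p$. Then $M=L_pJ$ is a lattice in $\Her_n$, and
\[
N(L_p)=(\det J)^{-1}\det(M),\qquad \theta^n|\disc L|^{1/2}=|\det J|^{-n}\vol M.
\]
The factor $\det J$ shifts $e$ and the valuations of the values by the same amount. So it is enough to prove Proposition \ref{local} for the set $\det(M)$, where $\vol M=p^{-ne-c}$ and $0\le c<n$.

\begin{alemma}\label{hermvol}
Every lattice $M\subset\Her_m$ contains an $X$ with $|\det X|^m\ge\vol M$.
\end{alemma}

\begin{IEEEproof}
Give the unordered position $\{i,j\}$ the weight $2^i+2^j$. These weights are distinct. Let $M_{ij}$ be the lattice of $(i,j)$ entries of those elements of $M$ that vanish in all positions of smaller weight. Then $\vol M=\prod_{i\le j}\vol M_{ij}$. The orbits of the $m$ involutions $i\mapsto a-i$ of $\Z/m\Z$ partition the positions. For one of these involutions, the product of $\vol M_{ij}$ over its orbits is therefore at least $(\vol M)^{1/m}$.

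For each fixed point $i$, choose an element of $M$ with leading entry $x_{ii}$ satisfying $|x_{ii}|=\vol M_{ii}$. For each transposition $\{i,j\}$, use \eqref{eq:E} to choose two elements with leading entries $z,w$ at $(i,j)$ satisfying $|\Tr(z\bar w)|\ge\vol M_{ij}$. Call the chosen matrices $X_1,\ldots,X_m$. Every monomial of the determinant has total weight $2\sum2^i$, which is also the sum of their leading weights. Hence only leading entries contribute to the coefficient of $t_1\cdots t_m$ in $\det\sum t_aX_a$, and this coefficient is $\pm\prod x_{ii}\prod\Tr(z\bar w)$. It is also a signed sum of the determinants of the matrices $\sum_{a\in A}X_a$, $A\subset\{1,\ldots,m\}$. One of these is as required.
\end{IEEEproof}

Write the elements of $\Her_n$ as
\[
X=\begin{pmatrix}Y&u\\ \bar u^T&x\end{pmatrix},\qquad \det X=x\det Y-\bar u^T\adj(Y)u,
\]
with $Y\in\Her_{n-1}$. Let $M_1$ be the lattice of corners $Y$ of elements of $M$. Let $M_2$ be the lattice of vectors $u$ that occur with $Y=0$, and $M_3$ the lattice of entries $x$ that occur with $Y=0$ and $u=0$. Their volumes $\nu_1,\nu_2,\nu_3$ have product $\vol M$. Fix a $\Z_p$-linear lift $u\mapsto\tilde u$ from $M_2$ to the elements of $M$ with $Y=0$. Choose $X_0\in M$ whose corner $Y_0$ maximizes $D=|\det Y_0|$. By Lemma \ref{hermvol}, $\nu_1\le D^{n-1}$.

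Let $j$ be an integer such that $\det(M)$ contains no coset of $p^j\Z_p$. Varying $x$ shows that $D\nu_3\le p^{-j-1}$. Lemma \ref{quad} applies to $f(u)=p^{-j}\det(X_0+\tilde u)$, which has $s=2n-2$ variables. It gives
\[
|\disc f|=p^{js}D^{2(n-2)}|d|^{n-1}\nu_2^2\le p^{-(2n-3)} .
\]
Now $D^{n-2}\nu_2$ is an integral power of $p$. It is thus at most $p^{-(j+1)(n-1)}$ if $p\nmid d$, and at most $p^{-j(n-1)-k+1}$ if $p\mid d$. Since $\vol M\le(D^{n-2}\nu_2)(D\nu_3)$, we obtain
\begin{equation}\label{eq:herm}
\vol M\le p^{-nj-n}\quad(p\nmid d),\qquad\vol M\le p^{-nj-k}\quad(p\mid d).
\end{equation}
For $j=e+1$ this is impossible, so a non-empty $U$ exists. For $j=e$ it is impossible unless $p\mid d$ and $c\ge k$. This proves (i) for $m_p=1$.

For (ii), let $p$ be an odd divisor of $d$. We may assume that $\det(M)$ contains no coset of $p^e\Z_p$. If $c=k$, equality holds in \eqref{eq:herm} for $j=e$. Then $v(\disc f)=s-1$, and Lemma \ref{quad} gives the claim.

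For general $c$, apply Lemma \ref{hermvol} to $M_1\oplus M_2\oplus M_3$, whose volume exceeds $p^{-n(e+1)}$. This lattice contains a matrix with $|\det|\ge p^{-e}$. As $D\nu_3<p^{-e}$, we get $Y\in M_1$ and $u\in M_2$ with $|\bar u^T\adj(Y)u|\ge p^{-e}$. If $X\in M$ has corner $Y$, then $p^{-e}\det(X+t\tilde u)=\alpha t^2+\beta t+\gamma$ with $|\alpha|\ge1$. The image contains no coset of $\Z_p$, so $|\beta|\le|\alpha|$. After completing the square, the image contains a translate of $\alpha((\Z_p^\times)^2+p\Z_p)$. Hence $\alpha$ is a unit, and (ii) follows.

\subsection*{C. Primes with $m_p>1$}

Now $M=L_p$ is a lattice in $\mathcal A=M_r(\Delta)$, where $\Delta$ has degree $m=n/r$. Let $\varpi$ be a prime element of $\Delta$, let $\Lambda=M_r(\OO_\Delta)$, and let $\PP=\varpi\Lambda$. Then $\Lambda/\PP=M_r(\F_q)$ with $q=p^m$. Modulo $p$, the maps $N$ and $\Trd$ on $\Lambda$ are the determinant and trace of the reduction, followed by the norm and trace of $\F_q/\F_p$. Normalize $\vol\Lambda=1$. Since $|\disc\Lambda|=p^{-n(n-r)}$, equation \eqref{eq:ec} says that $\vol M=p^{-ne-c}$. Replacing $M$ by $gMh$, with $g,h\in\mathcal A^\times$, multiplies the values by $N(gh)$ and the volume by $|N(gh)|^n$. It does not affect the statement to be proved.

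\begin{alemma}\label{normalize}
After such a replacement, $\max_{x\in M}|N(x)|=1$ and $\vol M\le1$. If $r\le2$, we may also assume $M\subset\Lambda$.
\end{alemma}

\begin{IEEEproof}
This is clear for $r=1$. For $r=2$, choose $gMh\subset\Lambda$ of maximal volume, and suppose that its reduction contains only singular matrices. Any two non-zero ones share a kernel or an image, because their sum is singular. It follows that all of them share a kernel or all share an image. After multiplication by a unit, a fixed column or row is then divisible by $\varpi$, contradicting maximality. So $gMh$ contains a unit.

For general $r$, scale so that $\max|N|=1$. Let $R_i$ be the lattice of $i$th rows of elements of $M$ whose earlier rows vanish. As a function of one row, $|N|$ is a constant times the absolute value of the reduced norm of a $\Delta$-linear form, so it satisfies the ultrametric inequality. Taking differences in the last row, then in the preceding one, and so on, we find that $|N|\le1$ on $R_1\times\cdots\times R_r$. Let $M_{ij}\subset\Delta$ consist of the $j$th entries of rows in $R_i$ whose earlier entries vanish, and let $\lambda_{ij}$ be the largest absolute value of a reduced norm on $M_{ij}$. For a permutation $\omega$, rows with leading positions $\omega(i)$ form a triangular matrix after reordering. Hence $\prod_i\lambda_{i\omega(i)}\le1$. Multiplying over the $r$ cyclic shifts gives $\vol M=\prod\vol M_{ij}\le\prod\lambda_{ij}^m\le1$.
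\end{IEEEproof}

For any lattice $M\subset\mathcal A$, put $M^0=\{x\in M\mid|N(x)|=1\}$.

\begin{alemma}\label{gauss}
Let $\chi$ be a non-trivial character of $\Z_p^\times$ of conductor $p^f$. For every lattice $M\subset\mathcal A$, the integral $\int_{M^0}\chi(N(x))\,dx$ has modulus at most $p^{-(n^2(f-1)+nr)/2}$.
\end{alemma}

\begin{IEEEproof}
Let $\mathfrak a=p^{f-1}\PP$, so that the stated bound is $[\Lambda:\mathfrak a]^{-1/2}$. Fix a non-trivial additive character $\psi$ of $\Q_p$, and put
\[
G(z)=\int_{\Lambda^\times}\chi(N(u))\,\psi(\Trd(uz))\,du .
\]
The function $\chi\circ N$ on $\Lambda^\times$ is constant on cosets of $\mathfrak a$. So $G$ vanishes outside the dual of $\mathfrak a$, which is a two-sided fractional ideal $\Lambda z_0$.

Let $w\in\Lambda$ be a non-unit. There is a rank-one idempotent $\epsilon\in M_r(\F_q)$ with $\epsilon\bar w=0$. If $y\in\Lambda$ lifts $\alpha\epsilon$, with $\alpha\in\F_q$, put $u_0=1+p^{f-1}y$. Modulo $p^f$, the number $N(u_0)$ is the norm of $1+\alpha$ if $f=1$, and $1+p^{f-1}\Tr\alpha$ if $f>1$. So we can choose $\alpha$ such that $u_0$ is a unit and $\chi(N(u_0))\ne1$. As $u_0w\equiv w\pmod{\mathfrak a}$, the substitution $u\mapsto uu_0$ shows that $G(wz_0)=0$. On $\Lambda^\times z_0$ the modulus of $G$ is constant, and Parseval's identity on $\Lambda/\mathfrak a$ shows that it equals $[\Lambda:\mathfrak a]^{-1/2}$.

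Choose $T$ with $M\subset p^{-T}\Lambda$. The set $\Omega=(p^{-T}\Lambda)^0$ is a finite union of cosets $\Lambda^\times x$. The integral of $\chi(N(\cdot))\psi(\Trd(\cdot\,z))$ over such a coset is $\chi(N(x))G(xz)$. For fixed $z$ this is non-zero for at most one coset. So the integral over $\Omega$ obeys the stated bound. Averaging over $z$ in the dual lattice of $M$ restricts the integral to $M^0$.
\end{IEEEproof}

Push the measure on $M^0$ forward by $N$. There are $p-2$ characters of conductor $p$, and $(p-1)^2p^{f-2}$ of conductor $p^f$ for $f\ge2$. By Lemma \ref{gauss}, the Fourier series of the image measure converges absolutely. So this measure has a continuous density $\phi$ with respect to the Haar probability measure on $\Z_p^\times$. Its mean is $\mu=\vol M^0$. Since $N(M)$ is closed, it contains every $u$ with $\phi(u)>0$. For $j\ge1$, let $\phi_j(u)$ be the mean of $\phi$ on $u+p^j\Z_p$. Summing the bounds of Lemma \ref{gauss} gives
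\begin{equation}\label{eq:density}
\phi>\phi_j-\varepsilon_j,\quad\text{where }\varepsilon_j=p^{\,j+1-(n^2j+nr)/2},\qquad\text{and}\qquad\phi_1\ge\mu-(p-2)p^{-nr/2}.
\end{equation}

\emph{A first coset.} Normalize $M$ as in Lemma \ref{normalize}, so that $e\ge0$. We claim that $\mu\ge p^{-a}\vol M$, where $a=1$, $3$, $n+1$ for $r=1$, $r=2$, $r\ge3$ respectively. For $r=1$, the non-units form a proper subgroup of $M$. For the other cases, consider a non-zero locally constant map on $M$ whose $(i+1)$-fold differences vanish. It is non-zero on a proportion at least $2^{-i-1}$ of $M$. Indeed, a non-zero value at $x_0$ is a signed sum of the values at the other vertices of a random $(i+1)$-dimensional parallelepiped based at $x_0$, and each of these vertices is uniformly distributed. Apply this to the determinant of the reduction, with $i=2$, if $r=2$, and to $N\bmod p$, with $i=n$, if $r\ge3$.

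Let $j=\max\{e,1\}$. Then $\mu\ge p^{-nj-n+1-a}\ge\varepsilon_j$, because
\[
a\le j\,(n^2/2-n-1)+nr/2-n
\]
in all three cases. Since $\phi_j\ge\mu$ on some coset of $p^j\Z_p$, \eqref{eq:density} shows that this coset lies in $N(M)$. If $e\ge1$, we may take $U=\F_p$. If $e=0$, we obtain a non-empty $U$. Only the case $e=0$, $r\le2$ remains. There $M$ has index $p^c<p^n$ in $\Lambda$.

\emph{The case $r=2$.} For $i\ge0$ let $M_i=\diag(\varpi^{-i},1)M\cap\Lambda$. It has index at most $p^c$ in $\Lambda$, so its reduction $W\subset M_2(\F_q)$ has at least $pq^2$ elements. The determinant is a non-degenerate quadratic form on $\F_q^4$. Composed with a non-trivial additive character, it has all Fourier sums of modulus $q^2$. The sum over the subgroup $W$ is an average of these, so it has modulus at most $q^2$. The proportion of singular matrices in $W$ is therefore at most $1/q+(1-1/q)/p$. Since $q\ge p^2$,
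\[
\vol M_i^0\ge p^{1-n}\Big(1-\frac1p\Big)\Big(1-\frac1q\Big)\ge\Big(p-2+\frac34\Big)p^{-n}>(p-2)p^{-n}+\varepsilon_1 .
\]
By \eqref{eq:density} applied to $M_i$, every unit lies in $N(M_i)$. Thus $N(M)\supset p^i\Z_p^\times$ for all $i\ge0$, and $U=\F_p$.

\emph{The case $r=1$.} For $i\ge0$ let $M_i=\varpi^{-i}M\cap\Lambda$, and let $W_i\subset\F_{p^n}$ be its reduction. The codimensions of the $W_i$ over $\F_p$ sum to $c<n$, so no $W_i$ is zero. Each fiber of $M_i\to W_i$ has volume at least $p^{1-2n}\ge\varepsilon_1$. By \eqref{eq:density}, $N(M_i)$ contains every unit whose residue is the norm of a non-zero element of $W_i$.

These norms exhaust $\F_p^\times$ if $p=2$. They also do so if $W_i$ has codimension less than $k$. Indeed, Lemma \ref{gauss}, applied to the preimage of $W_i$ in $\Lambda$, bounds each non-trivial character sum of the norm over $W_i\setminus\{0\}$ by $p^k$, while this set has at least $p^{k+1}-1>(p-2)p^k$ elements.

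Hence $N(M)\supset p^i\Z_p^\times$ unless $p$ is odd and $W_i$ has codimension at least $k$. There is at most one such exceptional $i$, and there is none if $c<k$. If there is none, then $U=\F_p$, which completes (i). If the exceptional $i$ is positive, take $U=\F_p^\times$, which satisfies (iii). If it is $0$, take for $U$ the set of norms of elements of $W_0$. This set contains $0$ and a coset of the $n$th powers in $\F_p^\times$, which gives the first claim of (iii).

Finally, let $(n,p,c)=(4,5,2)$ with exceptional index $0$. Then $W_0$ has a basis $w,w'$. The norm of $tw+w'$ is a polynomial of degree four in $t$ with no zero in $\F_5$. It cannot take the same value at all five points, so $|U|\ge3$. This completes the proof of Proposition \ref{local}.

\end{document}
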